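\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{{\bf T}_r}
\newcommand{\At}{\mathrm{At}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{Trace}}

\begin{document}

\title{Second--order short--time asymptotics of stochastic optimal transport with subquadratic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_r(t,P,Q)$ be the value of the stochastic optimal transport from $P$ to $Q$ in time $t$ with cost $|u|^r$, and let $\Tr(P,Q)$ be the Monge--Kantorovich cost. For $1\le r<2$, we prove that $t^{r-1}V_r-\Tr=O(t^{r/2})$, with an explicit constant independent of $P$ and $Q$. This improves Mikami's rate $t^{1/2}$ when $r>1$ and proves an inequality that he left open. The inequality fails for every $r\ge2$. For $1<r<2$ and marginals without singular continuous part, we then compute the second term of the expansion. The coefficient of $t^{r/2}$ is a weighted mass of the atoms that an optimal plan leaves at rest. Under a condition that forces all mass to move, the error is $O(t\log(1/t))$, and we find the coefficient, which can have either sign. We also obtain the optimal zero--noise rate and, for a constant diffusion matrix, the exact growth of $V_r$ as $t\to\infty$.
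\end{abstract}

\section{Introduction}\label{sec:1}

Fix $d\ge1$, $T>0$ and a bounded Borel function $\sigma:[0,T]\times\R^d\to M(d,\R)$. Put $a:=\sigma\sigma^*$, and let $\|\sigma\|_{\infty,t}$ be the supremum of the Hilbert--Schmidt norm $\|\sigma\|$ over $[0,t]\times\R^d$. We write $\mathcal P(\R^d)$ for the Borel probability measures on $\R^d$, $\mathcal P_r(\R^d)$ for those with a finite $r$th moment, and $\Pi(P,Q)$ for the couplings of $P$ and $Q$. For $t\in(0,T]$, the class $\mathcal A_t(P,Q)$ consists of the continuous semimartingales
$$dX(s)=u(s)ds+\sigma(s,X(s))dB(s),\quad 0<s<t,\qquad X(0)\sim P,\quad X(t)\sim Q.$$
Here $u$ is progressively measurable and $B$ is an $(\F_s)$--Brownian motion. The filtered space satisfies the usual conditions and may vary with $X$, and $\F_0$ need not be trivial.

\begin{definition}
For $r\ge1$ and $P,Q\in\mathcal P(\R^d)$,
\begin{align*}
V_r(t,P,Q)&:=\inf\left\{E\left[\int_0^t|u(s)|^rds\right]:X\in\mathcal A_t(P,Q)\right\},\\
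\Tr(P,Q)&:=\inf\left\{\int|y-x|^r\pi(dxdy):\pi\in\Pi(P,Q)\right\}.
\end{align*}
The first problem is a stochastic optimal transport (SOT). The set of minimizers of the second is denoted by $\Pi_o(P,Q)$.
\end{definition}

Our standing condition, for most of the paper, is the following.

\medskip\noindent
(A1) $\sigma$ is bounded and continuous, and is Lipschitz continuous in $x$ with a constant independent of time.
\medskip

The starting point is a result of Mikami.

\begin{theorem}[Proposition 2.1, Corollary 2.1 and Theorem 2.1 in \cite{M23}]\label{thm:M}
Let $r\in[1,2)$. If (A1) holds and $\Tr(P,Q)<\infty$, then
\begin{gather}
t^{r-1}V_r(t,P,Q)\le\Tr(P,Q)+\frac{2}{2-r}\|\sigma\|_{\infty,t}^rt^{r/2},\label{eq:Mup}\\
t^{r-1}V_r(t,P,Q)-\Tr(P,Q)=O(t^{1/2}),\quad t\to0.\label{eq:Mrate}
\end{gather}
If $\tr a$ is bounded and bounded away from zero on $[0,\infty)\times\R^d$, then $\liminf_{t\to\infty}t^{r/2-1}V_r(t,P,Q)>0$ for $P,Q\in\mathcal P_r(\R^d)$.
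\end{theorem}

The rate (\ref{eq:Mrate}) yields $V_r-t^{1-r}\Tr\to0$ only for $r<3/2$. Remark 2.3 in \cite{M23} asks whether
\begin{equation}\label{eq:Q}
\Tr(P,Q)\le t^{r-1}V_r(t,P,Q)+C_r\|\sigma\|_{\infty,t}^rt^{r/2},
\end{equation}
which would remove this restriction.

We show that (\ref{eq:Q}) holds if and only if $r<2$, and that the constant in (\ref{eq:Mup}) works (Theorem \ref{thm:1}). Our main results go beyond the order of the error and identify its leading term. Theorem \ref{thm:2} computes the limit of
$$t^{-r/2}\{t^{r-1}V_r(t,P,Q)-\Tr(P,Q)\}.$$
Theorem \ref{thm:3} treats the case where all mass moves, and computes the limit of
$$\{t\log(1/t)\}^{-1}\{t^{r-1}V_r(t,P,Q)-\Tr(P,Q)\}.$$
Each limit is the value of a secondary minimization problem on $\Pi_o(P,Q)$. We do not assume regularity of densities or of transport maps, nor uniqueness of the optimal plan. Theorem \ref{thm:4} gives the exact explosion rate as $t\to\infty$ for constant $\sigma$.

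For $r=2$ and $\sigma=I$, SOT is Schr\"odinger's problem. Its zero--noise limit was found in \cite{M04}, and higher order terms were obtained in \cite{ADPZ,EMR,CT}. For expansions of static regularized transport with more general costs or penalties, see \cite{CPT,CGN,NPPT}. SOT with $r\neq2$ is not such a static problem. In particular, it is finite for atomic $Q$ when $r<2$, and this case contributes to both of our formulas.

The other related subject is vanishing viscosity for Hamilton--Jacobi equations, where a terminal cost replaces the terminal law. For uniformly convex Hamiltonians, the optimal rate $\varepsilon\log(1/\varepsilon)$ was proved by Chaintron and Daudin \cite{CD} and by Cirant and Goffi \cite{CG}. For $H(p)=|p|^q$, $q>2$, the paper \cite{CG} obtains every rate $\varepsilon^\beta$ with $\beta$ below a threshold in $(1/2,1)$, for Lipschitz semiconcave periodic data. These estimates have constants that depend on the data, and they do not give the limits above. See Remark \ref{rem:HJ} for a consequence of our results in that setting.

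Several tools come from earlier work. Bridges with $r$th integrable drift, $r<2$, are used in \cite{CC,M23}. The entropy bound for a drift is due to F\"ollmer \cite{F}, and its use for enlarging a filtration by a partition is due to Yor \cite{Y}. The construction on small cubes is a dynamic form of the block approximation in \cite{CDPS}, and second order differentiability of Kantorovich potentials is exploited in \cite{CPT}. Lemma \ref{lem:ac} uses the Metropolis acceptance rule.

Section \ref{sec:2} contains the statements, section \ref{sec:3} the lemmas, and section \ref{sec:4} the proofs.

\section{Main result}\label{sec:2}

Let $\At(P)$ be the set of atoms of $P$. Let $\mathcal P_*(\R^d)$ be the set of $P\in\mathcal P(\R^d)$ whose restriction to $\At(P)^c$ is absolutely continuous. Two further assumptions are needed in Theorem \ref{thm:3} only.

\medskip\noindent
(A2) $a$ is uniformly positive definite.

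\medskip\noindent
(A3) $P$ and $Q$ have compact supports. There exist $\phi\in C(\supp P)$ and $\psi\in C(\supp Q)$ such that
$$\psi(y)-\phi(x)\le|y-x|^r,\qquad\int\psi\,dQ-\int\phi\,dP=\Tr(P,Q),$$
and $\psi<\phi$ on $\supp P\cap\supp Q$.

\begin{remark}
By Kantorovich duality, (A3) holds whenever the supports are compact and disjoint. The supports may also overlap. For instance, let $r>1$ and let $Q$ be the translate of a compactly supported $P$ by $b\ne0$. Then one can take $\phi(x)=r|b|^{r-2}\langle b,x\rangle$ and $\psi=\phi-(r-1)|b|^r$.
\end{remark}

\subsection{Uniform estimates}

\begin{theorem}\label{thm:1}
(i) Let $r\in[1,2)$, and let $\sigma$ be bounded and Borel measurable. Then (\ref{eq:Q}) holds with $C_r=2/(2-r)$ for all $P,Q\in\mathcal P(\R^d)$ and $t\in(0,T]$. If (A1) holds and $\Tr(P,Q)<\infty$, then
\begin{equation}\label{eq:two}
|t^{r-1}V_r(t,P,Q)-\Tr(P,Q)|\le\frac2{2-r}\|\sigma\|_{\infty,t}^rt^{r/2}.
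\end{equation}
In particular, $V_r(t,P,Q)-t^{1-r}\Tr(P,Q)\to0$ as $t\to0$ for every $r\in[1,2)$.

(ii) Let $r\ge2$, $\sigma=I$, $P=\delta_0$ and $Q=N(0,I)$. Then
$$t^{r-1}V_r(t,P,Q)\le\Tr(P,Q)\{1-t\log(1/t)\},\qquad0<t<\min(T,1).$$
Hence (\ref{eq:Q}) fails for every choice of $C_r$.
\end{theorem}

The power $t^{r/2}$ in (\ref{eq:two}) is optimal on both sides. For the upper side, see Theorem \ref{thm:2}, or (\ref{eq:kappa}) and scaling. For the lower side, take a constant $\sigma\neq0$, $P=\delta_0$, and let $Q$ be the law of $\sigma B(t)$. Then $V_r=0$ and $\Tr=t^{r/2}E|\sigma B(1)|^r$.

Let $V_r^\varepsilon$ be the value for the coefficient $\sqrt\varepsilon\sigma$. Applying (\ref{eq:two}) to this coefficient improves the rate $\varepsilon^{1/2}$ in Corollary 2.4 of \cite{M23}.

\begin{corollary}\label{cor:1}
If (A1) holds, $r\in[1,2)$ and $\Tr(P,Q)<\infty$, then
$$|V_r^\varepsilon(T,P,Q)-T^{1-r}\Tr(P,Q)|\le\frac2{2-r}\|\sigma\|_{\infty,T}^rT^{1-r/2}\varepsilon^{r/2}.$$
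\end{corollary}

\begin{remark}\label{rem:HJ}
For a bounded Borel function $f$ and $\varepsilon\ge0$, put
$$U^\varepsilon(x):=\inf_Q\left\{V_r^\varepsilon(T,\delta_x,Q)+\int f\,dQ\right\}.$$
For $r\in(1,2)$, this is the value function associated with a Hamiltonian proportional to $|p|^{r/(r-1)}$. The bound in Corollary \ref{cor:1} also bounds $\sup|U^\varepsilon-U^0|$, regardless of the regularity of $f$. The exponent is attained for $T=1$, $\sigma=I$ and $f(y)=-\min(|y|^r,1)$. Indeed, then $U^0(0)=0$ and $U^\varepsilon(0)\le-E[\min(|\sqrt\varepsilon B(1)|^r,1)]$.
\end{remark}

\subsection{The second term of the expansion}

For $\sigma_0\in M(d,\R)$, let $\kappa_r(\sigma_0)$ be $V_r(1,\delta_0,\delta_0)$ for the constant coefficient $\sigma_0$. By Jensen's inequality and (\ref{eq:Mup}),
\begin{equation}\label{eq:kappa}
E|\sigma_0B(1)|^r\le\kappa_r(\sigma_0)\le\frac2{2-r}\|\sigma_0\|^r,\qquad1\le r<2.
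\end{equation}

\begin{theorem}\label{thm:2}
Suppose that (A1) holds and that $r\in(1,2)$. Let $P,Q\in\mathcal P_r(\R^d)$ with $P\in\mathcal P_*(\R^d)$. Then
$$\lim_{t\to0}\frac{t^{r-1}V_r(t,P,Q)-\Tr(P,Q)}{t^{r/2}}=\min_{\pi\in\Pi_o(P,Q)}\sum_{x\in\At(P)}\kappa_r(\sigma(0,x))\,\pi(\{(x,x)\}).$$
\end{theorem}

\begin{remark}
(i) For $P=Q$, the theorem gives
$$\lim_{t\to0}t^{r/2-1}V_r(t,P,P)=\sum_x\kappa_r(\sigma(0,x))P(\{x\}).$$
An upper bound for this quantity was given in \cite{M23}.
(ii) The condition $P\in\mathcal P_*(\R^d)$ cannot be dropped. Let $d=2$, $\sigma=I$, and let $P=Q$ be uniform on a segment of the first axis. There are no atoms, but Jensen's inequality for the second coordinate gives $t^{r-1}V_r\ge t^{r/2}E|B_2(1)|^r$.
\end{remark}

For a symmetric matrix $A$ and $v\ne0$, let
$$\gamma(A,v):=\frac12\tr(A\nabla^2|v|^r)=\frac r2|v|^{r-2}\left\{\tr A-(2-r)\frac{\langle Av,v\rangle}{|v|^2}\right\}.$$
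For $x\ne y$, let
$$g(x,y):=\begin{cases}\gamma(a(0,y),y-x),&y\in\At(Q),\\-\gamma(a(0,x),y-x),&x\in\At(P),\ y\notin\At(Q),\\0,&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{thm:3}
Suppose that $r\in(1,2)$ and that (A1)--(A3) hold. Then all plans in $\Pi_o(P,Q)$ are supported at a common positive distance from the diagonal, and $t^{r-1}V_r(t,P,Q)-\Tr(P,Q)=O(t\log(1/t))$ as $t\to0$. If moreover $P,Q\in\mathcal P_*(\R^d)$, then
$$\lim_{t\to0}\frac{t^{r-1}V_r(t,P,Q)-\Tr(P,Q)}{t\log(1/t)}=\min_{\pi\in\Pi_o(P,Q)}\int g\,d\pi.$$
\end{theorem}

\begin{remark}
(i) The limit is positive if $Q$ is purely atomic. It is negative if $P$ has an atom and $Q$ has a density, and it is zero if both have densities. Thus hitting an atom makes the noise costly, while spreading an atom makes it useful. For example, if $\sigma=I$ and $x\neq y$, then
$$V_r(t,\delta_x,\delta_y)=t^{1-r}|y-x|^r+\left\{\frac{r(d+r-2)}2|y-x|^{r-2}+o(1)\right\}t^{2-r}\log\frac1t.$$
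(ii) If $\sigma$ does not depend on time, then $T^{r-1}V_r^\varepsilon(T,P,Q)=t^{r-1}V_r(t,P,Q)$ with $t=\varepsilon T$. In that case Theorems \ref{thm:2}--\ref{thm:3} are also zero--noise expansions.
\end{remark}

\subsection{Long--time behavior}

\begin{theorem}\label{thm:4}
Let $\sigma$ be constant, $r\in[1,2)$ and $P,Q\in\mathcal P_r(\R^d)$. Then for $t>2$,
$$|V_r(t,P,Q)-\kappa_r(\sigma)t^{1-r/2}|\le\int|x|^r(P+Q)(dx)+\frac4{2-r}\|\sigma\|^r.$$
\end{theorem}

\section{Lemmas}\label{sec:3}

We work on the unit time interval. By a \emph{$t$--process} we mean a process
$$X_s=X_0+\int_0^su_\tau d\tau+M_s,\qquad M_s=\sqrt t\int_0^s\sigma(t\tau,X_\tau)dB_\tau,\qquad0\le s\le1,$$
whose cost $E\int_0^1|u_s|^rds$ is finite. By a linear change of time,
$$W_t(P,Q):=t^{r-1}V_r(t,P,Q)$$
is the infimum of the cost over $t$--processes with $X_0\sim P$ and $X_1\sim Q$. We put
$$Z:=X_1-X_0,\qquad a_s:=a(ts,X_s),\qquad c_r:=\frac2{2-r},\qquad\ell_t:=t\log(1/t).$$
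The letter $\lambda$ denotes a positive number with $\lambda\ge t\|\sigma\|_{\infty,t}^2$, so that $t\tr a_s\le\lambda$. In asymptotic statements, $\lambda=t(1+\|\sigma\|_{\infty,T}^2)$ and $t\le\min(T,1/2)$. Constants $C$ do not depend on $t$.

Two simple facts are used repeatedly. First, a $t$--process remains one after conditioning on an event in $\F_0$. An inequality valid for all $t$--processes therefore holds conditionally on $\F_0$. Second, extend $W_t$ by homogeneity to pairs of finite measures of equal mass. Then $W_t$ is countably subadditive, since one of several processes can be selected at random at time $0$.

Throughout this section $r\in[1,2)$, and (A1) is assumed from Lemma \ref{lem:bridge} on.

\begin{lemma}\label{lem:cont}
Let $\pi_n\to\pi$ weakly in $\Pi(P,Q)$. Then $\int_{A\times A'}f\,d\pi_n\to\int_{A\times A'}f\,d\pi$ for all Borel sets $A,A'$ and all bounded continuous $f$.
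\end{lemma}

\begin{proof}
Approximate $1_A$ in $L^1(P)$ and $1_{A'}$ in $L^1(Q)$ by continuous functions with values in $[0,1]$. The resulting error is uniform on $\Pi(P,Q)$.
\end{proof}

The set $\Pi_o(P,Q)$ is weakly compact. Hence Lemma \ref{lem:cont} shows that the minimum in Theorem \ref{thm:2} is attained. The same holds for Theorem \ref{thm:3} once its first assertion is proved.

The next lemma is proved with a smoothed Hopf--Lax kernel.

\begin{lemma}\label{lem:key}
Every $t$--process satisfies
\begin{align}
E|Z|^r-E\int_0^1|u_s|^rds&\le\lambda^{r/2}\int_0^1s^{-r/2}E\left[\left(1+\frac{|X_s-X_0|^2}{\lambda s}\right)^{r/2-1}\right]ds\label{eq:key}\\
&\le c_r\lambda^{r/2}.\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Let $R:=(|z|^2+\lambda s)^{1/2}$ and $\Phi(s,z):=s^{1-r}R^r$ for $s>0$. Then
\begin{gather*}
\partial_s\Phi=-(r-1)s^{-r}R^r+\frac r2\lambda s^{1-r}R^{r-2},\\
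\nabla\Phi=rs^{1-r}R^{r-2}z,\qquad\nabla^2\Phi\le rs^{1-r}R^{r-2}I.
\end{gather*}
For $r>1$, Young's inequality and $r/(r-1)\ge2$ give
$$\langle\nabla\Phi,u\rangle-|u|^r\le(r-1)s^{-r}R^r\left(\frac{|z|}R\right)^{r/(r-1)}\le(r-1)s^{-r}R^{r-2}|z|^2.$$
For $r=1$, the left side is nonpositive, so the final bound also holds. Adding these relations, we get
$$\partial_s\Phi+\langle\nabla\Phi,u\rangle+\frac t2\tr(a_s\nabla^2\Phi)\le|u|^r+\lambda s^{1-r}R^{r-2}.$$
Apply It\^o's formula to $\Phi(s,X_s-X_0)$ on $[\delta,1]$. The stochastic integral is a martingale, because $2(r-1)\le r$ and
$$E|X_s-X_0|^r\le2^{r-1}\left\{s^{r-1}E\int_0^s|u_\tau|^rd\tau+(\lambda s)^{r/2}\right\}.$$
The same bound gives $E\Phi(\delta,X_\delta-X_0)\to0$ as $\delta\to0$. Since $\Phi(1,z)\ge|z|^r$, we obtain (\ref{eq:key}). The expectation on its right side is at most $1$, which gives (\ref{eq:key2}).
\end{proof}

We recall the bridge of \cite[Lemma 3.1]{M23}, with a slightly more precise cost estimate.

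\begin{lemma}\label{lem:bridge}
Let $(X_0,Y)$ be $\F_0$--measurable with $E|Y-X_0|^r<\infty$. The equation with drift $u_s=(Y-X_s)/(1-s)$ defines a $t$--process with $X_1=Y$, and
\begin{equation}\label{eq:br}
E[|u_s|^r|\F_0]\le\left(|Z|^2+\frac\lambda{1-s}\right)^{r/2}.
\end{equation}
Consequently, for a finite measure $\pi$ on $\R^d\times\R^d$ with marginals $\pi_1,\pi_2$,
\begin{equation}\label{eq:br2}
W_t(\pi_1,\pi_2)\le\int\{|y-x|^r+\omega_t(y-x)\}d\pi.
\end{equation}
Here $0\le\omega_t\le c_r\lambda^{r/2}$, and $\omega_t(v)\le C_\rho\ell_t$ for $|v|\ge\rho>0$.
\end{lemma}

\begin{proof}
The equation has a strong solution on $[0,1)$. It\^o's formula gives $u_s=Y-X_0-N_s$, where $N_s:=\int_0^s(1-\tau)^{-1}dM_\tau$. Each coordinate of $N$ is a time--changed Brownian motion whose clock is at most $\lambda/(1-s)$. Hence $(1-s)N_s\to0$ a.s. as $s\to1$, that is, $X_1=Y$. Also $E[|N_s|^2|\F_0]\le\lambda/(1-s)$, and Jensen's inequality gives (\ref{eq:br}). Take
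$$\omega_t(v):=\int_0^1\{(|v|^2+\lambda/s)^{r/2}-|v|^r\}ds.$$
The integrand is at most $(\lambda/s)^{r/2}$, and at most $\frac r2|v|^{r-2}\lambda/s$. For the last assertion, use the first bound on $(0,t)$ and the second on $(t,1)$.
\end{proof}

The following two lemmas are known (see \cite{F,Y}). We include proofs in the form that we need.

\begin{lemma}\label{lem:gir}
Let $X$ be a $t$--process. Let $D\ge0$ be bounded and $\F_1$--measurable with $E[D]=1$, and put $D_s:=E[D|\F_s]$. Under $\tilde\PP:=D\PP$, $X$ is a $t$--process with a drift $u+w$ such that
$$\tilde E\int_\delta^1|w_s|^2ds\le2\lambda\tilde E[\log(D/D_\delta)]\le2\lambda\tilde E[\log D],\qquad0\le\delta<1.$$
\end{lemma}

\begin{proof}
By the Kunita--Watanabe inequality, $d\langle D,B\rangle_s=\eta_sds$ for a predictable $\eta$. Put $\theta:=1_{\{D_->0\}}\eta/D_-$. By Girsanov's theorem for an absolutely continuous change of measure \cite[Theorem III.3.11]{JS}, $B-\int_0^\cdot\theta_sds$ is a $\tilde\PP$--Brownian motion. Thus $w_s=\sqrt t\sigma(ts,X_s)\theta_s$.

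Let $\zeta:=\theta1_{\{|\theta|\le n\}}$ and $\mathcal E:=\exp(\int_\delta^1\langle\zeta,dB\rangle-\frac12\int_\delta^1|\zeta|^2ds)$. Then $\tilde E[\mathcal ED_\delta/D]\le E[\mathcal ED_\delta]=1$. By Jensen's inequality,
$$\frac12\tilde E\int_\delta^1|\zeta|^2ds=\tilde E[\log\mathcal E]\le\tilde E[\log(D/D_\delta)].$$
Let $n\to\infty$. The second inequality follows from $E[D_\delta\log D_\delta]\ge0$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $X$ be a $t$--process, and let $J$ be an $\F_1$--measurable random variable with $n$ values. Put $p^j_s:=\PP(J=j|\F_s)$. In the filtration $\F_s\vee\sigma(J)$, $X$ is a $t$--process with a drift $u+w$ such that $E[w_s|\F_s]=0$ for a.e. $s$ and
$$E\int_\delta^1|w_s|^2ds\le2\lambda h_\delta,\qquad h_\delta:=-\sum_jE[p^j_\delta\log p^j_\delta]\le\log n.$$
Suppose that $f\in C^1(\R^d)$, $|\nabla f(v)|\le C(1+|v|^{r-1})$, and that $\nabla f$ is globally H\"older continuous with exponent $k-1\in(0,1]$. Then
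\begin{equation}\label{eq:split}
E\int_0^1f(u_s+w_s)ds\le E\int_0^1f(u_s)ds+C_fE\int_0^1|w_s|^kds.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:gir} to $D=1_{\{J=j\}}/\PP(J=j)$, and call the resulting processes $\theta^j,w^j$. Then $B-\int_0^\cdot\theta^J_sds$ is a Brownian motion in the enlarged filtration, so $w=w^J$. Averaging the bounds over $j$ gives the estimate by $h_\delta$.

Write $d\langle p^j,B\rangle_s=\eta^j_sds$. A nonnegative martingale is absorbed at zero, so $\eta^j=p^j_-\theta^j$ a.e. Since $\sum_jp^j=1$, we get $E[\theta^J_s|\F_s]=\sum_j\eta^j_s=0$ for a.e. $s$.

Finally, $f(u+w)\le f(u)+\langle\nabla f(u),w\rangle+C_f|w|^k$. The middle term has mean zero, since $\nabla f(u)$ is square integrable and $(\F_s)$--adapted.
\end{proof}

The next three lemmas serve for Theorem \ref{thm:2}.

\begin{lemma}\label{lem:freeze}
Let $\mu\in\mathcal P(\R^d)$ be concentrated on $\{|x-x_0|\le\eta\}$, where $\eta\ge0$. Let $W^0_t$ be the value for the constant coefficient $\sigma(0,x_0)$. Then
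$$\limsup_{t\to0}t^{-1/2}|W_t(\mu,\mu)^{1/r}-W^0_t(\mu,\mu)^{1/r}|\le C\eta,$$
where $C$ depends only on $r$ and the Lipschitz constant of $\sigma$. In particular, $t^{-r/2}W_t(\delta_x,\delta_x)\to\kappa_r(\sigma(0,x))$.
\end{lemma}

\begin{proof}
Let $\sigma^1,\sigma^2$ be the two coefficients, in either order. Let $X^1$ be a $t$--process for $\sigma^1$ from $\mu$ to $\mu$ whose cost is within $t$ of the infimum. This cost is $O(t^{r/2})$ by (\ref{eq:br2}). Solve, with $\xi_0=0$,
$$d\xi_s=-\frac{\xi_s}{1-s}ds+\sqrt t\,\Sigma_sdB_s,\qquad\Sigma_s:=\sigma^2(ts,X^1_s+\xi_s)-\sigma^1(ts,X^1_s).$$
Then $\xi_s=(1-s)N_s$ with $N_s:=\sqrt t\int_0^s(1-\tau)^{-1}\Sigma_\tau dB_\tau$. As in Lemma \ref{lem:bridge}, $\xi_1=0$. Thus $X^2:=X^1+\xi$ is a $t$--process for $\sigma^2$ with the same endpoints, and its drift is $u-N$.

For $i=1,2$, $\sup_sE|X^i_s-X^1_0|\to0$. Hence (A1) gives $\limsup_{t\to0}\sup_sE\|\Sigma_s\|^2\le C\eta^2$. Moreover,
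$$E\int_0^1|N_s|^rds\le c_r\left(t\sup_sE\|\Sigma_s\|^2\right)^{r/2}.$$
Minkowski's inequality proves the first assertion. The second follows because $W_t^0(\delta_{x_0},\delta_{x_0})=\kappa_r(\sigma(0,x_0))t^{r/2}$, by scaling in space.
\end{proof}

\begin{lemma}\label{lem:ac}
If $\mu$ is a finite absolutely continuous measure, then $W_t(\mu,\mu)=o(t^{r/2})$.
\end{lemma}

\begin{proof}
First let $\sigma=\sigma_0$ be constant, and let $\mu=f\,dx$ be a probability measure. Take $X_0\sim\mu$, $X_s=X_0+\sqrt t\sigma_0B_s$ and $\alpha:=\min\{1,f(X_1)/f(X_0)\}$. By the symmetry of $B_1$, both $X_0$ and $X_1$ have the law
$$\mu_t(dx):=E[\min\{f(x),f(x+\sqrt t\sigma_0B_1)\}]dx\le\mu(dx)$$
under the measure $\alpha\PP$. Its mass $m_t$ tends to $1$, by continuity of translations in $L^1$. Apply Lemma \ref{lem:gir} with $D=\alpha/m_t$ to $\mu_t$, and apply (\ref{eq:br2}) to $\mu-\mu_t$. This gives
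$$W_t(\mu,\mu)\le m_t\{2\lambda\log(1/m_t)\}^{r/2}+(1-m_t)c_r\lambda^{r/2}=o(t^{r/2}).$$

In general, divide $\R^d$ into cubes of diameter $\eta$, and apply Lemma \ref{lem:freeze} to the normalized restrictions of $\mu$. Subadditivity and the uniform bound (\ref{eq:br2}) give $\limsup t^{-r/2}W_t(\mu,\mu)\le(C\eta)^r\mu(\R^d)$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:touch}
Let $r\in(1,2)$. Let $\psi:\R^d\to[-\infty,\infty)$ be upper semicontinuous, equal to $-\infty$ outside a compact set, and not identically $-\infty$. Put $\phi(x):=\max_y\{\psi(y)-|y-x|^r\}$. For each $\eta>0$, there is a Borel function $k_\eta$, finite a.e., such that for a.e. $x$ and all $h$,
\begin{equation}\label{eq:touch}
\phi(x+h)\le\phi(x)+\langle\nabla\phi(x),h\rangle+\eta|h|^r+k_\eta(x)|h|^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi$ is locally Lipschitz and bounded above. It therefore suffices to show that for a.e. $x$ there is $p$ such that $\phi(x+h)\le\phi(x)+\langle p,h\rangle+o(|h|^r)$. Let $S:=\{\phi=\psi\}$.

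If $x_0\notin S$, there is $\delta>0$ such that $\psi(y)<\phi(x)$ whenever $|x-x_0|<2\delta$ and $|y-x_0|<2\delta$. For $|x-x_0|<\delta$, the maximum can then be restricted to $|y-x_0|\ge2\delta$. So $\phi$ is semiconvex near $x_0$. Alexandrov's theorem \cite[Theorem 14.25]{V} gives the claim a.e. outside $S$.

By the definition of $\phi$,
\begin{equation}\label{eq:S}
|\phi(z)-\phi(z')|\le|z-z'|^r,\qquad z,z'\in S.
\end{equation}
Let $x\in S$ be a density point of $S$, and fix an integer $N\ge2$. If $\epsilon:=|h|$ is small, every point within $2\epsilon$ of $x$ is within $\epsilon/N$ of $S$. Let $y$ be a maximizer for $x':=x+h$. Move from $x'$ toward $y$ by the distance $\min(\epsilon/N,|y-x'|)$, and choose $z\in S$ within $\epsilon/N$ of the point reached. Then $|z-x|\le2\epsilon$ and $|y-z|\le\max(|y-x'|,\epsilon/N)$. Hence
$$\phi(x')\le\phi(z)+|y-z|^r-|y-x'|^r\le\phi(z)+(\epsilon/N)^r.$$
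We can join $x$ to $z$ by $N$ steps in $S$, each of length at most $4\epsilon/N$. By (\ref{eq:S}), $\phi(z)-\phi(x)\le4^rN^{1-r}\epsilon^r$. Since $N$ is arbitrary and $r>1$, the claim holds at $x$ with $p=0$.
\end{proof}

The remaining lemmas serve for Theorem \ref{thm:3}, and $r\in(1,2)$ in all of them. We first remove the singularity of $\nabla^2|v|^r$ at the origin.

\begin{lemma}\label{lem:L}
For $\rho>0$, there exist $L_\pm\in C^2(\R^d)$ with bounded second derivatives such that $0\le L_-(v)\le|v|^r\le L_+(v)$ for all $v$, $L_\pm(v)=|v|^r$ for $|v|\ge\rho$, and $L_-$ is strictly convex.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ near $0$, and supported in the open unit ball. Put $L_+(v):=|v|^r+\chi(v/\rho)(\rho^r-|v|^r)$.

The convex conjugate $H(p)=(r-1)(|p|/r)^{r/(r-1)}$ of $|v|^r$ is $C^2$, and its Hessian is positive definite for $p\ne0$. For small $\eta>0$, the function
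$$H_-(p):=H(p)+\eta\,\chi\big(p/(r\rho^{r-1})\big)|p|^2$$
has a positive definite Hessian everywhere. It satisfies $H_-\ge H$ and $H_-(0)=0$, and it equals $H$ for $|p|\ge r\rho^{r-1}$. Its convex conjugate is the required $L_-$.
\end{proof}

For $L=L_\pm$ and a $t$--process $X$, define
\begin{gather*}
\Delta_L(u,v):=L(u)-L(v)-\langle\nabla L(v),u-v\rangle,\qquad\gamma_L(A,v):=\frac12\tr(A\nabla^2L(v)),\\
F_s:=\frac{X_s-X_0}{s+t},\qquad G_s:=\frac{X_1-X_s}{1-s}.
\end{gather*}

\begin{lemma}\label{lem:ito}
Let $L=L_\pm$. For $0<b\le1$,
\begin{align}
E\int_0^bL(u_s)ds={}&(b+t)E[L(F_b)]-tL(0)+E\int_0^b\Delta_L(u_s,F_s)ds\nonumber\\
&-tE\int_0^b\frac{\gamma_L(a_s,F_s)}{s+t}ds.\label{eq:fw}
\end{align}
If $X_1$ is $\F_0$--measurable, then for $0<b<1$,
\begin{align}
E\int_0^bL(u_s)ds+(1-b)E[L(G_b)]={}&E[L(Z)]+E\int_0^b\Delta_L(u_s,G_s)ds\nonumber\\
&+tE\int_0^b\frac{\gamma_L(a_s,G_s)}{1-s}ds.\label{eq:bw}
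\end{align}
For every $t$--process and $0\le b<b'\le1$,
\begin{equation}\label{eq:low}
E\int_b^{b'}L_-(u_s)ds\ge(b'-b+t)E\left[L_-\left(\frac{X_{b'}-X_b}{b'-b+t}\right)\right]-C\ell_t.
\end{equation}
\end{lemma}

\begin{proof}
We have
$$(s+t)dF_s=(u_s-F_s)ds+dM_s,\qquad(1-s)dG_s=(G_s-u_s)ds-dM_s.$$
Apply It\^o's formula to $(s+t)L(F_s)$ and to $(1-s)L(G_s)$. All terms are integrable and the stochastic integrals are martingales, since $|\nabla L(v)|\le C(1+|v|^{r-1})$. This proves (\ref{eq:fw}) and (\ref{eq:bw}). For (\ref{eq:low}), start the first computation at time $b$. Then use that $\Delta_{L_-}\ge0$, that $L_-(0)=0$, and that $\gamma_{L_-}(a_s,\cdot)$ is bounded.
\end{proof}

We will also use the fact that, for $v$ in a bounded set and $k=1,2$,
\begin{equation}\label{eq:shift}
|(1+kt)L_\pm(v/(1+kt))-L_\pm(v)|\le Ct.
\end{equation}

\begin{lemma}\label{lem:avg}
Consider $t$--processes, along a sequence $t\to0$, such that $X_0$ and $X_1$ lie in a fixed compact set and
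$$E\int_0^1L_-(u_s)ds\le E[L_-(Z)]+C\ell_t.$$
Then, for $L=L_\pm$,
\begin{align*}
E\left|\frac1{\log(1/t)}\int_0^1\frac{\gamma_L(a_s,F_s)}{s+t}ds-\gamma_L(a(0,X_0),Z)\right|&\to0,\\
E\left|\frac1{\log(1/t)}\int_0^{1-t}\frac{\gamma_L(a_s,G_s)}{1-s}ds-\gamma_L(a(0,X_1),Z)\right|&\to0.
\end{align*}
\end{lemma}

\begin{proof}
Put $F'_s:=(X_1-X_s)/(1-s+t)$ and $Z':=Z/(1+2t)$. Since $(s+t)F_s+(1-s+t)F'_s=(1+2t)Z'$,
\begin{align*}
&(s+t)\Delta_{L_-}(F_s,Z')+(1-s+t)\Delta_{L_-}(F'_s,Z')\\
&\qquad=(s+t)L_-(F_s)+(1-s+t)L_-(F'_s)-(1+2t)L_-(Z').
\end{align*}
The expectation of this quantity is at most $C\ell_t$. This follows from (\ref{eq:low}) on $[0,s]$ and $[s,1]$, from (\ref{eq:shift}), and from the hypothesis.

Fix $\delta\in(0,1/2)$. For $s\in I_t:=[t^{1-\delta},t^\delta]$, we obtain
$$E[\Delta_{L_-}(F_s,Z')]+E[\Delta_{L_-}(F'_{1-s},Z')]\le Ct^\delta\log(1/t).$$
By strict convexity, $\Delta_{L_-}(v,z)$ is bounded away from zero when $z$ is bounded and $|v-z|$ is bounded away from zero. Also $G_{1-s}=(1+t/s)F'_{1-s}$. It follows that
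$$F_s-Z,\qquad G_{1-s}-Z,\qquad X_s-X_0,\qquad X_{1-s}-X_1$$
tend to zero in probability, uniformly in $s\in I_t$.

The function $(\tau,x,v)\mapsto\gamma_L(a(\tau,x),v)$ is bounded and continuous. Consider the measures $ds/\{(s+t)\log(1/t)\}$ on $[0,1]$ and $ds/\{s\log(1/t)\}$ on $[t,1]$. Each has total mass $1+o(1)$ and gives mass $1-2\delta+o(1)$ to $I_t$. Both upper limits are therefore at most $C\delta$, and $\delta$ is arbitrary.
\end{proof}

The last lemma is a special case of the Gaussian lower bound for transition densities.

\begin{lemma}[see \cite{A,MPZ}]\label{lem:heat}
Let $K\ge1$. Let $\tilde\sigma:[0,1]\times\R^d\to M(d,\R)$ be continuous and $K$--Lipschitz in space, with $\|\tilde\sigma\|\le K$ and $\tilde\sigma\tilde\sigma^*\ge K^{-1}I$. Let $d\xi_\tau=\tilde\sigma(\tau,\xi_\tau)dB_\tau$ and $\xi_0=0$. Then for $\tau\in[1/2,1]$, $\xi_\tau$ has a density that is at least $c(d,K)>0$ on $\{|z|\le K\}$.
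\end{lemma}

\section{Proof}\label{sec:4}

In this section $W_t$, $\Tr$ and $\Pi_o$ without arguments refer to the pair $(P,Q)$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) A $t$--process from $P$ to $Q$ satisfies $\Tr\le E|Z|^r$. Apply (\ref{eq:key2}), let $\lambda$ decrease to $t\|\sigma\|_{\infty,t}^2$, and take the infimum over processes. This is (\ref{eq:Q}). Together with (\ref{eq:Mup}), it gives (\ref{eq:two}).

(ii) Put $\tau:=t/(1-t)$, $u_s:=\sqrt t\int_0^s(s'+\tau)^{-1}dB_{s'}$ and $X_s:=(s+\tau)u_s$. Then $dX_s=u_sds+\sqrt t\,dB_s$. The drift $u_s$ is centered Gaussian with covariance $(1-t)s(s+\tau)^{-1}I$, and so $X_1\sim N(0,I)$. Since $r\ge2$ and $\Tr=\int|y|^rQ(dy)$,
$$W_t\le\Tr\int_0^1\frac s{s+\tau}ds=\Tr\{1-\tau\log(1/t)\}\le\Tr(1-\ell_t).$$
Finally, $\ell_t/t^{r/2}\to\infty$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Step 1: the upper bound.} Let $\pi\in\Pi_o$. Split it into its restriction to $\{x\ne y\}$, its atoms on the diagonal, and the remaining diagonal part. The marginal of the last part is nonatomic and dominated by $P$, so it is absolutely continuous.

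By (\ref{eq:br2}) and dominated convergence, the first part can be transported at cost at most $\Tr+o(t^{r/2})$. By Lemma \ref{lem:freeze} and dominated convergence, the second costs at most
$$t^{r/2}\sum_x\kappa_r(\sigma(0,x))\pi(\{(x,x)\})+o(t^{r/2}).$$
By Lemma \ref{lem:ac}, the third costs $o(t^{r/2})$. Subadditivity gives the upper bound.

\emph{Step 2: nearly optimal paths are nearly straight.} Take a sequence $t\to0$ that realizes the lower limit, and $t$--processes from $P$ to $Q$ with cost at most $W_t+t$. Passing to a subsequence, we may assume that the law of $(X_0,X_1)$ converges to some $\pi\in\Pi(P,Q)$. By (\ref{eq:two}) and (\ref{eq:key2}), $E|Z|^r\to\Tr$. Hence $\pi\in\Pi_o$.

Let $\bar u:=\int_0^1u_sds=Z-M_1$, and let $\|\cdot\|_r$ be the norm of $L^r(\PP\times ds;\R^d)$. By Jensen's inequality,
$$\|\bar u\|_r\le\|(u+\bar u)/2\|_r\le\|u\|_r.$$
Both outer terms tend to $\Tr^{1/r}$. Clarkson's inequality gives $\|u-\bar u\|_r\to0$. Consequently,
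\begin{equation}\label{eq:straight}
\frac{X_s-X_0}s-Z\to0\quad\text{in probability, for each }s\in(0,1].
\end{equation}

\emph{Step 3: revealing a label at time zero.} By Kantorovich duality \cite[Theorem 5.10]{V}, there are $\phi\in L^1(P)$ with values in $(-\infty,\infty]$ and an upper semicontinuous $\psi\in L^1(Q)$ with values in $[-\infty,\infty)$ such that
$$\psi(y)\le\phi(x)+|y-x|^r\quad\text{for all }x,y,\qquad\int\psi\,dQ-\int\phi\,dP=\Tr.$$
Fix a finite set $\Gamma\subset\At(P)$, and fix $R$ so large that $\psi$ is finite somewhere in $\{|y|\le R\}$. Let $J$ record whether $|X_1|\le R$, and which point of $\Gamma$, if any, equals $X_1$. Apply Lemma \ref{lem:split}, with $n$ the number of possible labels.

We claim that $h_\delta\to0$ for each $\delta\in(0,1)$. The variable $Y:=X_0+(X_\delta-X_0)/\delta$ is $\F_\delta$--measurable, and $Y-X_1\to0$ in probability by (\ref{eq:straight}). Write $\{J=j\}=\{X_1\in S_j\}$. For any bounded Lipschitz $f$,
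$$\limsup_{t\to0}E|p^j_\delta-1_{\{J=j\}}|^2\le\limsup_{t\to0}E|f(Y)-1_{S_j}(X_1)|^2=\int|f-1_{S_j}|^2dQ.$$
The right side can be made arbitrarily small, which proves the claim.

By H\"older's inequality,
$$E\int_0^1|w_s|^rds\le\delta^{1-r/2}(2\lambda\log n)^{r/2}+(2\lambda h_\delta)^{r/2}.$$
As $\delta$ is arbitrary, the left side is $o(t^{r/2})$. We use (\ref{eq:split}) with $f=|\cdot|^r$ and $k=r$, and rename the filtration, the drift and the martingale part. We may thus assume that $J$ is $\F_0$--measurable and that the cost is at most $W_t+o(t^{r/2})$. The paths of $X$ are unchanged, so (\ref{eq:straight}) still holds.

\emph{Step 4: the lower bound.} Put
$$e:=\int_0^1|u_s|^rds-\psi(X_1)+\phi(X_0)\ge\int_0^1|u_s|^rds-|Z|^r.$$
Then $E[e]\le W_t-\Tr+o(t^{r/2})$. We estimate $e$ on a partition into events in $\F_0$.

For $x\in\Gamma$, let $A_x:=\{X_0=X_1=x\}$. Then $E[e;A_x]\ge\PP(A_x)W_t(\delta_x,\delta_x)$. Lemmas \ref{lem:cont} and \ref{lem:freeze} give
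$$\liminf t^{-r/2}E[e;A_x]\ge\kappa_r(\sigma(0,x))\pi(\{(x,x)\}).$$

Let $A':=\{X_0\in\Gamma,\ X_1\ne X_0\}$. By (\ref{eq:straight}), for fixed $s\in(0,1]$ and $\eta>0$,
$$\limsup E\left[\left(1+\frac{|X_s-X_0|^2}{\lambda s}\right)^{r/2-1};A'\right]\le\sum_{x\in\Gamma}Q(\{y:0<|y-x|<\eta\}).$$
The right side tends to $0$ with $\eta$. By (\ref{eq:key}) and dominated convergence, $E[e;A']\ge-o(t^{r/2})$.

Let $A'':=\{X_0\notin\At(P),\ |X_1|\le R\}$, and put
$$\phi_R(x):=\max_{|y|\le R}\{\psi(y)-|y-x|^r\}\le\phi(x).$$
On $A''$, we have $\psi(X_1)\le\phi_R(X_0+M_1)+|\int_0^1u_sds|^r$. Hence $e\ge\phi_R(X_0)-\phi_R(X_0+M_1)$ there. Apply (\ref{eq:touch}) to $\phi_R$ with $h=M_1$, and use (\ref{eq:key2}). We get
$$E[e|\F_0]\ge-\min\{\eta\lambda^{r/2}+k_\eta(X_0)\lambda,\ c_r\lambda^{r/2}\}\quad\text{on }A''.$$
Since $P\in\mathcal P_*(\R^d)$, $k_\eta$ is finite $P$--a.e. on $\At(P)^c$. Dominated convergence, followed by $\eta\to0$, gives $E[e;A'']\ge-o(t^{r/2})$.

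The remaining event has probability at most $\beta:=P(\At(P)\setminus\Gamma)+Q(\{|y|>R\})$. By (\ref{eq:key2}), it contributes at least $-\beta c_r\lambda^{r/2}$. Altogether,
$$\liminf t^{-r/2}(W_t-\Tr)\ge\sum_{x\in\Gamma}\kappa_r(\sigma(0,x))\pi(\{(x,x)\})-C\beta.$$
Neither $\pi$ nor $C$ depends on $\Gamma$ or $R$. Let $\Gamma\uparrow\At(P)$ and $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
\emph{Step 1: preliminaries.} By (A3) and compactness, there is $\rho>0$ such that $\psi(y)<\phi(x)$ whenever $x\in\supp P$, $y\in\supp Q$ and $|y-x|\le\rho$. Take $L_\pm$ from Lemma \ref{lem:L} for this $\rho$. Then
\begin{equation}\label{eq:dual}
\psi(y)-\phi(x)\le L_-(y-x)\quad\text{on }\supp P\times\supp Q,
\end{equation}
and the inequality is strict if $|y-x|\le\rho$. It follows that $\int L_-(y-x)d\pi\ge\Tr$ for all $\pi\in\Pi(P,Q)$, with equality exactly when $\pi\in\Pi_o$. Each $\pi\in\Pi_o$ is concentrated on the set where (\ref{eq:dual}) is an equality. On that set $|y-x|>\rho$, and so $\gamma_{L_\pm}(\cdot,y-x)=\gamma(\cdot,y-x)$.

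Now (\ref{eq:br2}) gives $W_t\le\Tr+C\ell_t$. Inequalities (\ref{eq:low}) and (\ref{eq:shift}) give $W_t\ge\Tr-C\ell_t$. This proves the first two assertions.

From now on, $P,Q\in\mathcal P_*(\R^d)$. Define on $\R^d$
$$\bar\phi(x):=\max_{y\in\supp Q}\{\psi(y)-L_-(y-x)\},\qquad\bar\psi(y):=\min_{x\in\supp P}\{\phi(x)+L_-(y-x)\}.$$
The function $\bar\phi$ is semiconvex and bounded above, and $\bar\phi\le\phi$ on $\supp P$. The function $\bar\psi$ is semiconcave and bounded below, and $\bar\psi\ge\psi$ on $\supp Q$. By Alexandrov's theorem, there are Borel functions $k,k'$, finite a.e., such that for all $h$,
\begin{align}
\bar\phi(x+h)&\le\bar\phi(x)+\langle\nabla\bar\phi(x),h\rangle+k(x)|h|^2,\label{eq:a1}\\
\bar\psi(y+h)&\ge\bar\psi(y)+\langle\nabla\bar\psi(y),h\rangle-k'(y)|h|^2.\label{eq:a2}
\end{align}
We set $k,k'$ equal to $\infty$ where the respective gradient does not exist. If equality holds in (\ref{eq:dual}) at $(x,y)$, then $\bar\psi$ touches $\phi(x)+L_-(\cdot-x)$ from below at $y$. Thus, if also $k'(y)<\infty$,
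\begin{equation}\label{eq:grad}
\nabla\bar\psi(y)=r|y-x|^{r-2}(y-x).
\end{equation}

\emph{Step 2: the upper bound.} Fix $\pi\in\Pi_o$ and $\beta>0$. Let $q$ be the density of the nonatomic part of $Q$, and put
$$S_K:=\{y\notin\At(Q):q(y)\le K,\ k'(y)\le K\}.$$
Choose $K$ and a finite set $\Gamma\subset\At(P)$ such that the disjoint sets
$$\text{(a) }\R^d\times\At(Q),\qquad\text{(b) }\{x\}\times S_K\ \ (x\in\Gamma),\qquad\text{(c) }\At(P)^c\times S_K$$
carry all of $\pi$ except a mass of at most $\beta$. By (\ref{eq:br2}), the rest can be transported at a cost that exceeds its static cost by at most $C\beta\ell_t$. Here $C$ does not depend on $\beta$.

Let $\pi'$ be the normalized restriction of $\pi$ to one of these sets of positive mass, and let $\mu,\nu$ be its marginals. Since $g$ is bounded on $\supp\pi$ and $\beta$ is arbitrary, it suffices by subadditivity to prove
\begin{equation}\label{eq:piece}
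W_t(\mu,\nu)\le\int|y-x|^rd\pi'+\ell_t\left(\int g\,d\pi'+o(1)\right).
\end{equation}
In cases (b) and (c), $\nu$ has a bounded density $q'$.

(a) Use the bridge of Lemma \ref{lem:bridge} with $(X_0,Y)\sim\pi'$. Its cost is at most $E|Z|^r+C\ell_t$, so Lemma \ref{lem:avg} applies. Its drift is $u=G$. Hence (\ref{eq:bw}), with $L=L_+$ and $b=1-t$, gives
$$E\int_0^{1-t}|u_s|^rds\le E|Z|^r+\ell_t\{E[\gamma(a(0,X_1),Z)]+o(1)\}.$$
By (\ref{eq:br}), the interval $[1-t,1]$ contributes $O(t)$. This proves (\ref{eq:piece}).

(b) Here $\mu=\delta_x$. Let $X$ be the $t$--process that starts at $x$ and has drift $u_s=F_s$. Then
$$dF_s=\frac{\sqrt t}{s+t}\,\sigma(ts,x+(s+t)F_s)dB_s,\qquad F_0=0.$$
The time change $\tau=s/(s+t)$ puts this equation in the form of Lemma \ref{lem:heat}, with final time $1/(1+t)$ and constants independent of $t$. Hence $X_1=x+(1+t)F_1$ has a density $p_t\ge c>0$ on $\supp Q$, where $c$ does not depend on $t$.

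Apply Lemma \ref{lem:gir} with $D=q'(X_1)/p_t(X_1)\le C$. Under $\tilde\PP$, we have $X_1\sim\nu$, and the drift is $F+w$ with $\tilde E\int_0^1|w_s|^2ds\le Ct$. Since $|\Delta_{L_+}(F+w,F)|\le C|w|^2$, formulas (\ref{eq:fw}) and (\ref{eq:shift}) give
$$\tilde E\int_0^1L_+(F_s+w_s)ds=\tilde E|Z|^r-t\tilde E\int_0^1\frac{\gamma_{L_+}(a_s,F_s)}{s+t}ds+O(t).$$
In particular, Lemma \ref{lem:avg} applies under $\tilde\PP$, and it yields (\ref{eq:piece}).

(c) Let $(X_0,Y)\sim\pi'$ generate $\F_0$, and let $X$ have the constant drift $v:=Y-X_0$. Partition $\R^d$ into cubes of side $\sqrt t$, and let $\Box(y)$ be the cube containing $y$. Given $\F_0$, Lemma \ref{lem:heat} applies to $(X_s-X_0-sv)/\sqrt t$. So the conditional density $p_t(\cdot|X_0,Y)$ of $X_1$ is at least $ct^{-d/2}$ on $\Box(Y)$. Put
$$D:=\frac{q'(X_1)1_{\Box(Y)}(X_1)}{\nu(\Box(Y))\,p_t(X_1|X_0,Y)}\le\frac{Ct^{d/2}}{\nu(\Box(Y))}.$$
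This variable is bounded, since only finitely many cubes have positive $\nu$--mass, and $E[D|\F_0]=1$. Under $\tilde\PP=D\PP$, the pair $(X_0,Y)$ still has law $\pi'$, and $X_1$ has conditional law $\nu(\cdot|\Box(Y))$. Thus $X_1\sim\nu$ and $|X_1-Y|^2\le dt$.

At most $Ct^{-d/2}$ cubes meet $\supp Q$. Using $\log z\le z$, we find
$$\tilde E[\log D]\le\sum_{\nu(\Box)>0}\nu(\Box)\log\frac{Ct^{d/2}}{\nu(\Box)}\le C.$$
By Lemma \ref{lem:gir}, the new drift is $v+w$ with $\tilde E\int_0^1|w_s|^2ds\le Ct$. Moreover, $\tilde E[\int_0^1w_sds|\F_0]=\tilde E[X_1-Y|\F_0]$. Concavity of $z\mapsto z^{r/2}$ gives
$$|v+w|^r\le|v|^r+r|v|^{r-2}\langle v,w\rangle+\frac r2\rho^{r-2}|w|^2.$$
Using (\ref{eq:grad}) and then (\ref{eq:a2}), we obtain
\begin{align*}
\tilde E\int_0^1|v+w_s|^rds&\le\tilde E|v|^r+\tilde E\langle\nabla\bar\psi(Y),X_1-Y\rangle+Ct\\
&\le\tilde E|v|^r+\tilde E[\bar\psi(X_1)-\bar\psi(Y)]+Kdt+Ct.
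\end{align*}
The second term on the last line vanishes, because $X_1$ and $Y$ both have law $\nu$. Since $g=0$ on the set (c), this proves (\ref{eq:piece}).

\emph{Step 3: the lower bound.} Write $L=L_-$. Take a sequence $t\to0$ that realizes the lower limit, and $t$--processes from $P$ to $Q$ with cost at most $W_t+t$. We may assume that the law of $(X_0,X_1)$ converges to some $\pi$. By (\ref{eq:low}), (\ref{eq:shift}) and Step 1, $\Tr\le E[L(Z)]\le\Tr+C\ell_t$. Hence $\pi\in\Pi_o$.

Fix a finite set $\Gamma\subset\At(Q)$, and let $J$ record which point of $\Gamma$, if any, equals $X_1$. Apply Lemma \ref{lem:split}, with $f=L$ and $k=2$ in (\ref{eq:split}). After renaming, $J$ is $\F_0$--measurable and
$$E\int_0^1L(u_s)ds\le W_t+O(t).$$
In particular, Lemma \ref{lem:avg} applies. Put
$$e:=\int_0^1L(u_s)ds-\psi(X_1)+\phi(X_0)\ge\int_0^1L(u_s)ds-L(Z).$$
Then $E[e]\le W_t-\Tr+O(t)$. We consider three events in $\F_0$.

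Conditionally on $A_1:=\{X_1\in\Gamma\}$, the endpoint $X_1$ is $\F_0$--measurable. On this event, $(1-b)G_b=E[\int_b^1u_sds|\F_b]$. By Jensen's inequality, $(1-b)L(G_b)\le E[\int_b^1L(u_s)ds|\F_b]$ there. Now (\ref{eq:bw}) with $b=1-t$, the inequality $\Delta_L\ge0$, and Lemma \ref{lem:avg} give
$$E[e;A_1]\ge\ell_t\{E[\gamma_L(a(0,X_1),Z);A_1]-o(1)\}.$$

On $A_2:=\{X_0\in\At(P),\ X_1\notin\Gamma\}$, use (\ref{eq:fw}) with $b=1$, (\ref{eq:shift}) and Lemma \ref{lem:avg}. They give
$$E[e;A_2]\ge-\ell_t\{E[\gamma_L(a(0,X_0),Z);A_2]+o(1)\}.$$

On $A_3:=\{X_0\notin\At(P),\ X_1\notin\Gamma\}$, use $\psi(X_1)\le\bar\phi(X_0+M_1)+L(\int_0^1u_sds)$. This gives $e\ge\bar\phi(X_0)-\bar\phi(X_0+M_1)$, and so $E[e|\F_0]\ge-k(X_0)\lambda$ by (\ref{eq:a1}). We also have $E[e|\F_0]\ge-C\ell_t$, by (\ref{eq:low}) and (\ref{eq:shift}). Since $k$ is finite $P$--a.e. on $\At(P)^c$, dominated convergence gives
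$$E[e;A_3]\ge-\int_{\At(P)^c}\min\{k(x)\lambda,\ C\ell_t\}P(dx)=-o(\ell_t).$$

Adding the three estimates and applying Lemma \ref{lem:cont}, we get
\begin{align*}
\liminf\frac{W_t-\Tr}{\ell_t}\ge{}&\int_{\R^d\times\Gamma}\gamma(a(0,y),y-x)d\pi\\
&-\int_{\At(P)\times\Gamma^c}\gamma(a(0,x),y-x)d\pi.
\end{align*}
The plan $\pi$ does not depend on $\Gamma$. As $\Gamma\uparrow\At(Q)$, the right side tends to $\int g\,d\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Write $\kappa=\kappa_r(\sigma)$, and let $m$ be the right side of the asserted inequality. By Brownian scaling, $V_r(t,\delta_0,\delta_0)=\kappa t^{1-r/2}$. By Lemma \ref{lem:bridge}, a bridge of unit duration between $0$ and a point $Y$ known at the start of the bridge costs at most $E|Y|^r+c_r\|\sigma\|^r$, in either direction.

Take a process in $\mathcal A_t(P,Q)$. Precede it by a bridge from $0$ to $X(0)$, and follow it by a bridge from $X(t)$ to $0$, using independent Brownian motions. This gives
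$$\kappa(t+2)^{1-r/2}\le V_r(t,P,Q)+m.$$
Conversely, bridge from $P$ to $0$, run a process in $\mathcal A_{t-2}(\delta_0,\delta_0)$, and then bridge to an independent point with law $Q$. This gives
$$V_r(t,P,Q)\le\kappa(t-2)^{1-r/2}+m.$$
Since $t\mapsto t^{1-r/2}$ is increasing, the two bounds prove the theorem.
\end{proof}

\end{document}
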